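\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{tab}[theorem]{\bf Table}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GU}{\Gamma\mathrm{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Regular orbits of finite primitive solvable groups, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a solvable, irreducible, quasi-primitive linear group on a finite vector space, and assume that $G$ is not metacyclic. Holt and Yang used a computer to find the parameters for which $G$ can fail to have a regular orbit, and the largest order of $G$ in each case. We determine these parameters and orders by hand. We do not enumerate the individual groups.
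\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a finite vector space $V$. An orbit of length $|G|$ is called \emph{regular}. Many problems on characters and conjugacy classes come down to finding such an orbit, and P\'alfy and Pyber \cite{PP} have asked which coprime actions possess one. A basic case is that of a solvable irreducible subgroup $G$ of $\GL(V)=\GL(d,p)$, with $p$ prime, that is \emph{quasi-primitive}: $V$ is homogeneous for every normal subgroup of $G$.

Such a group has parameters $e$, $q=p^a$ and $b$ with $d=eab$, which we recall in Section~2. If $e=1$ then $G$ is metacyclic, and infinitely many of these groups have no regular orbit. For $e>1$, Yang \cite{Y1,Y2} showed that a regular orbit exists unless $e\in\{2,3,4,8,9,16\}$. Yang, Vasil'ev and Vdovin \cite{YVV} reduced these six families to 127 parameter sets. Holt and Yang \cite{HY} settled those with {\sc Magma}, by constructing a normalizer for each set and searching through its subgroups. Their classification is applied in \cite{Ke,LM,Zh}; Zhang \cite{Zh} works with a corrected version of their data.

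In this paper we prove the following by hand.

\begin{theorem}\label{main}
Let $G\le\GL(d,p)$ be solvable, irreducible and quasi-primitive, but not metacyclic. If $G$ has no regular orbit on $V$, then its parameters appear in Table~\ref{result}. For every entry of that table there is such a group without a regular orbit, and the largest one has the order shown.
\end{theorem}

This gives all the parameter sets, maximal orders and types of \cite[Table 4.1]{HY}, with two entries corrected (see Section~4). That table also records how many conjugacy classes of groups the computer found in each case. We do not recover those numbers, nor the lists of groups.

Our proof replaces both the estimates of \cite{YVV} and the search of \cite{HY}. The only earlier result on regular orbits that we use is Yang's, from which those papers also start. We work in projective space, where one inequality leaves just twenty parameter sets outside the table. These are removed by short counting and geometric arguments. The largest exceptions, apart from three, belong to a single family of wreath products.

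The method of summing over fixed spaces is that of \cite{Y1,Y2,YVV}. Good elements and their traces go back to Isaacs \cite{Is}, and bounding an eigenspace by means of conjugates is a familiar device \cite{HLS}. We also use the characteristic polynomial of the $F_4$ arrangement \cite{OT}, Cayley's hyperdeterminant \cite{GKZ}, and the description of $2\times2\times2\times2$ tensors as $4\times4$ matrices under two orthogonal groups \cite{VDDV}. What we need about these is proved below.

\section{Notation and Preliminary Results}

Let $G$ be as in Theorem~\ref{main}.

\begin{theorem}[{\cite[Corollary 1.10]{MW}, \cite[Theorem 2.2]{Y2}}]\label{structure}
The group $G$ has normal subgroups $U$ and $E$ with the following properties.
\begin{enumerate}
\item $U$ is cyclic and spans a field $K\subseteq\End(V)$, of order $q=p^a$ say. Thus $G$ is $K$-semilinear, with linear part $A=\bC_G(U)$.
\item $E\le A$ is a direct product of extraspecial groups for distinct primes, $\bZ(E)=E\cap U$, and $EU$ is the kernel of the action of $A$ on $\bar E=E/\bZ(E)$.
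\item Under the commutator form $(\ ,\ )$, the module $\bar E$ is an orthogonal sum of nondegenerate irreducible $G$-modules.
\end{enumerate}
\end{theorem}

Put $e=|\bar E|^{1/2}$, $b=d/(ea)$ and $Q=q^b$.

\begin{theorem}[{\cite[Theorem 3.1]{Y1}, \cite[Theorem 3.1]{Y2}}]\label{yang}
If $G$ has no regular orbit on $V$, then $e\in\{2,3,4,8,9,16\}$.
\end{theorem}

So let $e=r^n$ be one of these numbers, with $r\in\{2,3\}$ dividing $q-1$. We use the following standard facts \cite[Section 4.6]{KL}. The group $E$ has a unique irreducible $K$-module $Y$ with the given central character; it is absolutely irreducible of dimension $e$. If $r=2$, squaring defines a quadratic form on $\bar E$, whose type $\pm$ is the type of $E$, and the normalizer of $E$ in $\GL(Y)$ induces the full orthogonal group. If $r=3$, then $E$ has exponent $3$ by Theorem~\ref{structure}(3), and the normalizer induces $\Sp(2n,3)$. In both cases the kernel is $K^\times E$. Thus $V=Y\otimes_KX$ with $\dim X=b$, and every element of $A$ has the form $g_1\otimes g_2$.

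A \emph{point} is a one-dimensional $K$-subspace of $V$, and a bar denotes the group induced on points. A point is \emph{regular} if its stabilizer in $\bar G$ is trivial. A regular point gives a regular orbit of $G$, and the converse holds if $K^\times\le G$. Let $H$ and $H_0$ be the groups induced by $G$ and $A$ on $\bar E$. Then
\begin{equation}\label{order}
|G|\le a(q-1)e^2|H_0|.
\end{equation}

We now define the main examples. Take $Q_8\le\SL(2,p)$ if $r=2$. If $r=3$, take the group generated by a cyclic permutation matrix and $\diag(1,\zeta,\zeta^2)$, where $\zeta\in K$ has order $3$. Let $N$ be the normalizer of this group in $\GL(r,q)$, and put $J=N/K^\times$. For $r=2$ we have $J\cong S_4$ and $J\le\PGL(2,p)$; for $r=3$ we have $|J|=216$. Let $M(e,q)$ be the group on $(K^r)^{\otimes n}$ generated by $N\otimes\dots\otimes N$, the permutations of the factors and the automorphisms of $K$. It is solvable, of order $a(q-1)|J|^nn!$. When $q$ is a square, $\sigma$ denotes the field automorphism of order $2$.

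\begin{lemma}\label{model}
$M(e,q)$ is irreducible and quasi-primitive, with parameters $(e,q,1)$.
\end{lemma}

\begin{proof}
With $U=K^\times$, only quasi-primitivity needs proof. Let $L$ be a normal subgroup with linear part $L_0$, and let $z$ be central in the $\FF_p$-span of $L$. Write $z=\sum z_\tau$, where $z_\tau$ is a combination of $\tau$-semilinear elements of $L$. If $z_\tau\ne0$, then $L$ contains the scalars $c^\tau/c$. They commute with $z_\tau$, so they lie in the fixed field $\FF_{q_0}$ of $\tau$. As there are $(q-1)/(q_0-1)$ of them, $\tau=1$. Hence $z$ is in the span of $L_0$. Since $\bar E$ is irreducible and self-centralizing in $J\wr S_n$, either $L_0\le K^\times$ or $E\le K^\times L_0$. In both cases $z$ is scalar. So the span of $L$ is a semisimple algebra whose center is a field, and $V$ is homogeneous for $L$.
\end{proof}

Write $\GU(3,2)$ for the normalizer in $\Sp(6,2)$ of a fixed-point-free subgroup of order $3$; it has order $1296$. The \emph{rank} of $h\in H$ is $\dim[\bar E,h]$.

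\begin{lemma}\label{list}
Let $r=2$. Then $H$ lies in one of the following groups, and $E$ has the type shown.
\[
\begin{array}{c|l|l}
e&\text{type }+&\text{type }-\\ \hline
2&&S_3\\
4&S_3\wr S_2&5{:}4\\
8&S_3\times(5{:}4),\ \ 7{:}6&S_3\wr S_3,\ \ \GU(3,2)\\
16&S_3\wr S_4,\ \ S_3\times\GU(3,2),\ \ (5{:}4)\wr S_2,\ \ L_*&(S_3\wr S_2)\times(5{:}4),\ \ S_3\times(7{:}6),\ \ 17{:}8
\end{array}
\]
Here $L_*$ is some group of order at most $120$. All involutions of $L_*$ and of $17{:}8$ have rank $4$.
\end{lemma}

\begin{proof}
Split each irreducible summand of $\bar E$ into as many orthogonal parts, permuted by $H$, as possible. The stabilizer of a part induces on it an irreducible group $L$ that preserves no proper orthogonal decomposition. The homogeneous components of an abelian normal subgroup of $L$, each added to its dual, form an invariant orthogonal decomposition. So there is only one such sum, and the subgroup is cyclic and fixed-point-free.

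The Fitting subgroup $F$ of $L$ has odd order. If it has a nonabelian Sylow $\ell$-subgroup, the dimension of the part is divisible by $\ell\cdot\operatorname{ord}_\ell(2)$. Then $\ell=3$, the dimension is $6$, and $L\le\GU(3,2)$. Otherwise $F$ is cyclic, of order $k$ say. Then $L/F$ embeds in $\langle2,-1\rangle\le(\mathbb Z/k)^\times$, and the order of the latter group divides the dimension. As $L$ is irreducible, in dimensions $2,4,6,8$ we get respectively $k=3$, $k=5$, $k\in\{7,9\}$, and $k\in\{5,15,17\}$. If $k=9$, then again $L\le\GU(3,2)$. Each involution of $L$ inverts a nontrivial element of $F$, so its rank is half the dimension.

Assembling the parts gives the list. The group $H$ fixes no nonzero vector, so it preserves only one quadratic form with the given polar form. A fixed-point-free normal subgroup of $L$ of odd prime order preserves exactly one such form on the part, and its order divides the number of nonzero singular vectors. This determines the types.
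\end{proof}

\begin{lemma}\label{nine}
Let $e=9$. Either $H_0\le\SL(2,3)\wr S_2$, or $|H_0|\le320$ and $H_0$ has at most $10$ involutions other than $-1$ and at most $16$ subgroups of odd prime order.
\end{lemma}

\begin{proof}
The image of $H_0$ in $\mathrm{PSp}(4,3)\cong\mathrm{PSU}(4,2)$ has $O_3=1$. If it also has $O_2=1$, it lies in $5{:}4$ and we are done. Otherwise, by the Borel--Tits theorem, it lies in a parabolic subgroup of $\mathrm{PSU}(4,2)$. So $H_0$ lies in $\SL(2,3)\wr S_2$ or in $2^{1+4}_-.A_5$ \cite{At}. In the second case its image in $A_5$ lies in $A_4$, $S_3$ or $D_{10}$. The preimage of $A_4$ corresponds to a Borel subgroup, which returns us to the first case. The other two give the bounds on the order and on odd subgroups. Finally, $2^{1+4}_-$ and the Sylow $2$-subgroup $Q_8\wr S_2$ both have $11$ involutions, so $2^{1+4}_-.A_5$ has no others.
\end{proof}

By these lemmas and \eqref{order}, we always have $|G|\le|M(e,q)|$. If $b=1$, and either $e=3$ or $H\le S_3\wr S_n$, then $G\le M(e,q)$ up to conjugacy.

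Let $g\in\bar A$ have prime order and be induced by $g_1\otimes g_2$. Its \emph{shape} is the list $(n_i)$ of dimensions of the eigenspaces of $g_1$ over the algebraic closure. The \emph{weight} of $\langle g\rangle$ is $\sum_iQ^{n_i-e}$.

\begin{lemma}\label{fixed}
Let $g\in\bar G$ have prime order $\ell$.
\begin{enumerate}
\item If $g\in\bar A$, the proportion of points that it fixes is at most its weight.
\item If $g\notin\bar A$, then $\ell\mid a$ and $g$ fixes $(q_0^{eb}-1)/(q_0-1)$ points, where $q_0=q^{1/\ell}$. The proportion $\theta_\ell$ of these points satisfies
\[
\theta_2=\frac{\sqrt q+1}{Q^{e/2}+1},\qquad \sum_{\ell\mid a,\ \ell>2}\theta_\ell<2Q^{-2(e-1)/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n(c)$ be the dimension of the $c$-eigenspace of $g_1$. Triangularize $g_2$, with diagonal entries $c_1,\dots,c_b$. The $c$-eigenspace of $g_1\otimes g_2$ has dimension at most $\sum_jn(c/c_j)$, so by convexity it has at most $\frac1b\sum_j(Q^{n(c/c_j)}-1)$ nonzero vectors. Sum over $c$ and divide by $Q^e-1$.

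(2) The norm is surjective, so $g$ lifts to a semilinear map of order $\ell$. By Hilbert's Theorem 90, its fixed points are the points of an $\FF_{q_0}$-form of $V$. For odd $\ell$ we have $q_0\ge3$, since $a$ is even if $p=2$. So $\theta_\ell<\frac32(q_0/q)^m$, where $m=eb-1\ge b(e-1)$. This suffices if only one odd $\ell$ occurs. Otherwise $q^{2/15}\ge9$, and $\sum q_0^m\le q^{m/3}+2q^{m/5}<\frac43q^{m/3}$.
\end{proof}

Let $g\in\bar A$ induce $h\in H$, and put $C=\bC_{\bar E}(h)$. Call $g$ \emph{good} if it centralizes the preimage of $C$ in $E$. Two good elements of $g\bar E$ differ by an element of $C^\perp$, so this coset has at most $|\bar E:C|$ of them. For $r=2$, call an involution $h$ \emph{alternating} if $(y,y^h)=0$ for all $y\in\bar E$. Then $[\bar E,h]$ is totally singular, and $h$ has even rank because the form $(y,z+z^h)$ is alternating.

\begin{lemma}\label{shape}
Let $g\in\bar A$ have prime order $\ell$ and shape $(n_i)$.
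\begin{enumerate}
\item If $\ell\notin\{2,r\}$, then all $n_i\le e/2$.
\item Let $\ell\in\{2,r\}$ and $\ell\ne p$. If $g$ is good, then $\ell\sum n_i^2=e^2+(\ell-1)|C|$. Otherwise all $n_i=e/\ell$.
\item If $\ell=p=2$, the only eigenspace has dimension $(e+|C|^{1/2})/2$.
\item If $\ell=r=2$ and $g$ is good, then $h$ is an alternating involution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(y,y^h)$ vanished on the nondegenerate space $[\bar E,h]$, polarizing would give $h=h^{-1}$. So some $y=g_1^{-1}g_1^x$, with $x\in E$, does not commute with $y^{g_1}$. A vector in the $c$-eigenspaces of both $g_1$ and $g_1^x$ is fixed by $y$ and $y^{g_1}$, hence by the nontrivial scalar $[y,y^{g_1}]$. So these two eigenspaces meet trivially.

(2), (3) Representatives of $\bar E$ form a basis of $\End_K(Y)$, on which $g$ acts monomially. If $\ell\ne p$, the Brauer character of this module at $g$ is therefore the sum over $C$ of the character $x\mapsto[x,g]$. This is $|C|$ if $g$ is good and $0$ otherwise. For $\ell\le3$ it also equals $(\ell\sum n_i^2-e^2)/(\ell-1)$. If $\ell=p=2$ and $g_1$ has $t$ Jordan blocks of size $1$, then counting such blocks on $\End_K(Y)$ gives $t^2=|C|$.

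(4) Nontrivial elements of $\bar E$ are not good, so $h\neq1$. For $x\in E$, the element $xx^g$ maps into $C$. Hence $xx^g=(xx^g)^g=x^gx$.
\end{proof}

\section{Computations}

\subsection{The basic inequality}\label{basic}
A nonregular point is fixed by a subgroup of prime order. Let $\lambda(Q)$ bound the total weight of the subgroups of prime order in $\bar A$. Let $\iota$ bound the number of subgroups of order $2$ outside $\bar A$, and let $\kappa$ do the same for each odd prime. By Lemma~\ref{fixed}, there is a regular point if
\begin{equation}\label{star}
\lambda(Q)+\iota\,\frac{\sqrt q+1}{Q^{e/2}+1}+2\kappa\,Q^{-2(e-1)/3}<1.
\end{equation}
The second term is omitted if $a$ is odd, and the third if $a$ has no odd prime factor. We claim that the following values may be used; the last two columns are explained below.

\begin{tab}\label{bounds}
Bounds for \eqref{star}
\[
\begin{array}{|c|c|l|r|r|r|r|}\hline
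e&H\le&\lambda(Q)&\iota&\kappa&Q_1&Q_2\\ \hline
2&S_3&26/Q&10&9&27&125\\
3&\text{any}&21/Q+105/Q^2&36&81&31&121\\
4&S_3\wr S_2&24/Q+326/Q^2&124&81&37&81\\
4&5{:}4&102/Q^2&36&65&11&25\\
8&S_3\wr S_3&72/Q^2+5318/Q^4&1720&1881&11&25\\
8&\GU(3,2)&36/Q^2+8414/Q^4&1072&6273&11&25\\
8&\text{the others}&758/Q^4&360&385&7&9\\
9&\text{any}&0.99\,(7/Q)^3&32000&93312&7&16\\
16&\text{any}&144/Q^4+2176/Q^6+100286/Q^8&26128&56457&5&9\\ \hline
\end{array}
\]
\end{tab}

Let $\iota_\ell$ be the number of solutions of $x^\ell=1$ in the split extension $\bar E\rtimes H$. A coset of $\bar E$ in $\bar G$ that induces $h$ contains either no solution or $|\ker(1+h+\dots+h^{\ell-1})|$ of them. Hence each coset of $\bar A$ contains at most $\iota_\ell$ solutions. As $\bar G/\bar A$ is cyclic, at most $\iota_\ell$ subgroups of order $\ell$ lie outside $\bar A$. Also $\bar A$ has at most $\nu=\sum_\ell(\iota_\ell-1)/(\ell-1)$ subgroups of prime order.

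\emph{The case $r=2$.} Let $H$ have $\alpha_k$ alternating involutions of rank $k$. A shape with all $n_i\le e/2$ has weight at most $2Q^{-e/2}$. So by Lemma~\ref{shape} we may take
\begin{equation}\label{lambda}
\lambda(Q)=4\alpha_2Q^{-e/4}+16\alpha_4Q^{-3e/8}+2\nu Q^{-e/2}.
\end{equation}
For the groups of Lemma~\ref{list} we have the following.
\begin{itemize}
\item $S_3$, $5{:}4$, $7{:}6$ and $17{:}8$ have no alternating involution, because either the rank is odd or it exceeds the Witt index.
\item For $S_3\wr S_n$ the split extension is $S_4\wr S_n$. For $n=1,2,3,4$ this gives $\iota_2=10,124,1720,26128$ and $\iota_3=9,81,1881,48033$. An alternating involution is trivial on each of the $n$ planes that it fixes. So $\alpha_2\le6\binom n2$, and $\alpha_4\le108$ for $n=4$.
\item For $5{:}4$ we have $\iota_2=16+5\cdot4=36$ and $\iota_5=65$. For $(5{:}4)\wr S_2$ we have $\iota_2=36^2+320$ and $\iota_5=65^2$, with $\alpha_2=0$ and $\alpha_4\le20$.
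\item For $7{:}6$ we have $\iota_2=64+7\cdot8=120$, $\iota_3=1+14\cdot16=225$ and $\iota_7=385$.
\item $\GU(3,2)$ has $9$ involutions of rank $2$, $108$ of rank $3$, and $98$ elements of order $3$. So $\alpha_2\le9$, $\iota_2=1072$ and $\iota_3\le6273$.
\end{itemize}
The $\iota_\ell$ are multiplicative on direct products. For $L_*$ and $17{:}8$ we use $|H|\le136$ and the rank of the involutions. For $e=16$ we thus always have $\alpha_2\le36$, $\alpha_4\le136$ and $\nu\le50143$. This gives the rows with $r=2$.

\emph{The case $e=3$.} Here $\bar A$ has at most $9$ involutions, and at most $40$ subgroups of order $3$, of which at most $12$ are good. The involutions and the good subgroups have shape $(2,1)$, or $(2)$ if $\ell=p=2$. The others have shape $(1,1,1)$. This gives $\lambda$. The number of solutions of $x^2=1$ is at most $10$ over $\SL(2,3)$, and at most $12\cdot3$ over its other coset in $\GL(2,3)$. For odd $\ell$ we have $\iota_\ell\le81$.

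\emph{The case $e=9$.} Put $Q=7$ and measure weights in units of $7^{-6}$. By Lemma~\ref{shape}, the subgroups of prime order over a given $\langle h\rangle\le H_0$ contribute at most the following.
\[
\begin{array}{l|l|r}
h&\text{shapes}&\text{weight}\\ \hline
1&40\times(3,3,3)&120\\
-1&81\times(5,4)&4536\\
\text{other involution}&9\times(6,3)&3096\\
\text{order 3, rank 1}&3\times(6,3),\quad 78\times(3,3,3)&1266\\
\text{order 3, rank 2}&9\times\bigl((5,2,2)\text{ or }(4,4,1)\bigr),\quad 72\times(3,3,3)&660\\
\text{order 5}&81\text{ shapes with all }n_i\le4&1136
\end{array}
\]
For $\SL(2,3)\wr S_2$ the total is
\[
120+4536+26\cdot3096+8\cdot1266+32\cdot660=116400<0.99\cdot7^6,
\]
and in the other case of Lemma~\ref{nine} it is smaller. All $n_i\le6$, so $\lambda$ is valid for $Q\ge7$. We may take $\kappa=81\cdot1152$. Since $|\ker(1+h)|\le27$ for $h\ne-1$, we may take $\iota=32000$. This proves the claim.

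\smallskip
Now \emph{\eqref{star} holds if $a=1$ and $Q\ge Q_1$, or if $a>1$ and $Q\ge Q_2$.} Indeed, with $\sqrt q$ replaced by $\sqrt Q$, every term decreases with $Q$. One checks that $\lambda(Q_1)<1$, and that for $e>2$ the three terms at $Q_2$ sum to less than $0.8$. For $e=2$, check the first and third terms at $125$, the first and second at $169$, and all three at $729$.

The parameter sets that remain, and are not in Table~\ref{result}, are these twenty:
\begin{align*}
b=1:\quad&e=2,\ q=23,121;\qquad e=3,\ q=49,64;\\
&e=4,\ q=19,23,27,29,31,49;\qquad e=8,\ q=7,9;\\
b>1:\quad&(e,q,b)=(2,3,2),(2,5,2),(2,9,2),(3,4,2),(3,4,3),(4,3,3),(4,5,2),(8,3,2).
\end{align*}
In Sections~\ref{small}--\ref{large} we take $b=1$. We remove the cases just listed, and we show that $M=M(e,q)$ has no regular point for each $(e,q)$ in Table~\ref{result}.

\subsection{The cases $e=2$ and $e=3$}\label{small}
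For $r=2$ let $1,i,j,k\in Q_8$ be the quaternion basis of the $2\times2$ matrices. Then $J$ is represented by the quaternions with one, two or four coordinates $\pm1$ and the rest zero. Its double transpositions lift to matrices with square $-1$, and its transpositions to matrices with square $-2$. An element of $J$ of prime order lies in a maximal torus of $\PGL(2,q)$, or in a unipotent subgroup if its order is $p$. We note that
\begin{equation}\label{invert}
\text{this torus or unipotent subgroup is inverted by an involution of $J$ outside it,}
\end{equation}
because the element lies in a subgroup $S_3$ or $2^2$ of $J$.

Let $e=2$. If $q=23$, then $-1$, $-2$ and $-3$ are nonsquares, so every point is regular. Let $q=121$. The map $\sigma$ fixes or interchanges the two fixed points of an element of $J$. So by \eqref{invert}, every nonregular point is fixed by one of the ten involutions in $J\sigma$. These fix at most $120$ of the $122$ points.

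For $q$ in Table~\ref{result} we have $q+1<24a=|\bar M|$ unless $q=49$. In that case $\sigma$ fixes $8$ of the $50$ points, and $42<48$.

Let $e=3$. The group $J$ contains $\diag(1,1,\zeta)$, the permutation matrices and the matrix $(\zeta^{st})$. So each of the $21$ lines
\[
x_s=0,\qquad x_0+\zeta^sx_1+\zeta^tx_2=0,\qquad x_s=\zeta^ux_t\quad(s<t)
\]
is fixed pointwise by a nontrivial element of $J$. By the shapes found in Section~\ref{basic}, at most $105$ other points are nonregular for $J$.

If $q=49$, then $\sigma$ fixes $\zeta$, so $H\le\SL(2,3)$ and \eqref{star} holds with $\iota=10$. If $q=64$, the $21$ lines are those of the subplane over $\FF_4$, and $4161-21-21\cdot60=2880$ points lie on none of them. A semilinear involution fixes a Fano subplane of this subplane, whose lines contain $49$ of its $73$ fixed points. So there are at least $2880-105-36\cdot24-81\cdot21=210$ regular points.

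For $q\le16$ there are fewer than $|\bar M|$ points. Any twelve lines cover at least $12(q+1)-66$ points. This leaves at most $207<216$ regular points of $M$ if $q=19$, and at most $405<432$ if $q=25$.

\subsection{The case $e=4$}\label{four}
By Table~\ref{bounds}, only $M$ needs attention. Identify $V$ with the $2\times2$ matrices $x=x_0+x_1i+x_2j+x_3k$. Then $J\wr S_2$ acts by the maps $x\mapsto sxt$ and $x\mapsto s\tilde xt$, where $s,t\in J$ and $\tilde x$ is the adjugate. For $s\in J$, call the hyperplane $\tr(sx)=0$ a \emph{mirror}. It is fixed pointwise by $x\mapsto s^{-1}\tilde xs^{-1}$. The mirrors form the $F_4$ arrangement
\[
x_m=0,\qquad x_m=\pm x_{m'},\qquad x_0\pm x_1\pm x_2\pm x_3=0.
\]

There are $(q-3)(q-5)(q-7)$ points off the first sixteen mirrors, and on these points the last eight mirrors are disjoint. On $\sum x_m=0$ use the coordinates $y_m=x_0+x_m$ for $m=1,2,3$. The conditions become $y_m\ne0$, $y_m\ne\pm y_{m'}$ and $y_1\pm y_2\pm y_3\ne0$. They leave $(q-3)(q-5)-4(q-5)$ points if $p>3$, and eight fewer if $p=3$. So the number of points on no mirror is
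\[
f(q)=(q-5)(q-7)(q-11)
\]
if $p>3$, and is larger if $p=3$. Now $f(q)<1152$ for $q=11,13,17$, and for $q\le9$ there are fewer than $1152$ points in all. So $M$ has no regular point for $q\le17$.

Let $\Delta$ be the set of invertible points on no mirror. These are the $x\in\PGL(2,q)$ such that $JxJ$ contains no involution. We claim:
\begin{equation}\label{pair}
\parbox{0.85\textwidth}{an element of prime order in $J\wr S_2$ that fixes a point $x\in\Delta$ is a pair in $J\times J$ consisting of a transposition and a double transposition.}
\end{equation}
An involution outside $J\times J$ has the form $x\mapsto s\tilde xs$. If it fixes $x$, then $(s^{-1}x)^2=1$, which is impossible. So $x^{-1}sx=t$ for some $s,t\in J$ of prime order. If $s$ and $t$ are conjugate in $J$, we may multiply $x$ by an element of $J$ so that it centralizes $s$. Then $x$ is an involution, or lies in the torus or unipotent subgroup containing $s$. By \eqref{invert}, $Jx$ contains an involution. This contradiction proves \eqref{pair}.

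There are $36$ such pairs, and each fixes at most $2(q+1)$ invertible points. By determinants, it fixes none unless $2$ is a square in $K$. Put $\delta=1$ if $2$ is a square and $\delta=0$ otherwise. Then $J\wr S_2$ has at least $f(q)-(q+1)^2-72\delta(q+1)$ regular points:
\[
\begin{array}{c|ccccccc}
q&19&23&25&27&29&31&49\\ \hline
\text{bound}&944&1152&2492&6256&8604&9152&64124
\end{array}
\]
Semilinear elements of prime order fix at most $81\cdot40$ points if $q=27$, and at most $124\cdot400$ if $q=49$. So $M$ has a regular point in the six required cases.

Let $q=25$. A singular point is determined by its image and kernel, and it lies on a mirror exactly when these are in the same $J$-orbit. The $J$-orbits on the projective line have lengths $6$, $8$ and $12$. So no singular point is regular, and
\[
|\Delta|=f(25)-(26^2-6^2-8^2-12^2)=4608.
\]
Let $g$ be one of the $48$ involutions of $J\times J$ whose components have opposite parity. Then $g\sigma$ fixes $156$ points, of which $6\cdot6$ are singular. It permutes the mirrors in $12$ pairs, and the line in which a pair meets has $6$ fixed points. So $g\sigma$ fixes at least $156-36-72=48$ points of $\Delta$. For $g\colon x\mapsto(j+k)xj$ it fixes more, since the invariant line $\langle j,k\rangle$ lies on four mirrors. By \eqref{pair}, the $48$ fixed subsets of $\Delta$ are disjoint. Hence $M$ has fewer than $4608-48^2=2304=|\bar M|$ regular points, and so has none.

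\subsection{The case $e=8$}\label{eight}
If $q=3$, then $|M|>|V|$. If $q=5$, tensor five mirrors of Section~\ref{four} with $K^2$. The resulting subspaces contain at least $5\cdot3906-10\cdot156$ points, all nonregular. This leaves at most $79686<82944=|\bar M|$ of the $97656$ points.

Let $q=7$ or $9$. By Table~\ref{bounds}, we may assume that $H$ lies in $H^*=S_3\wr S_3$ or $H^*=\GU(3,2)$. We find a point that is regular for the group of \emph{all} semilinear maps that normalize $E$ and induce elements of $H^*$.

Let $\omega$ be the determinant form on column vectors in $K^2$. Take
\[
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},\qquad k=ij,
\]
with $(\alpha,\beta)=(2,3)$ if $q=7$ and $(\alpha,\beta)=(1,1)$ if $q=9$. Write $y_0,y_1,y_2$ for $i,j,k$, and put $\mu(u,u')=(\omega(u,y_tu'))_{t=0,1,2}$. This triple is symmetric in $u$ and $u'$, and its squares sum to $-\omega(u,u')^2$. Up to scalars, $J$ acts on such triples by signed permutations. Define
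\[
v=u_1\otimes u_2\otimes u_3+u_1'\otimes u_2'\otimes u_3'
\]
by the following table, in which $\eps^2=-1$.
\[
\begin{array}{c|c|cc|ccc}
q&m&u_m&u_m'&\mu(u_m,u_m)&\mu(u_m,u_m')&\mu(u_m',u_m')\\ \hline
&1&(1,0)&(0,1)&(1,3,2)&(0,5,3)&(1,4,5)\\
7&2&(1,1)&(1,0)&(2,3,6)&(1,1,5)&(1,3,2)\\
&3&(1,0)&(4,1)&(1,3,2)&(4,3,4)&(3,1,5)\\ \hline
&1&(1,0)&(0,-1)&(1,1,1)&(0,1,-1)&(1,-1,-1)\\
9&2&(1,0)&(\eps,1)&(1,1,1)&(\eps,\eps-1,\eps+1)&(0,1+\eps,1-\eps)\\
&3&(\eps,1)&(1+\eps,1)&(0,1+\eps,1-\eps)&(\eps,-\eps,-1)&(1-\eps,0,1+\eps)
\end{array}
\]

First let $g\in\bar M$ fix $\langle v\rangle$. The pencil $\langle u_2\otimes u_3,u_2'\otimes u_3'\rangle$ has only two points of rank one, so the two summands of $v$ are uniquely determined. Hence $g$ permutes the three pairs $\{\langle u_m\rangle,\langle u_m'\rangle\}$.

If $q=7$, the three triples $\mu(u_m,u_m')$ are inequivalent under $J$, so $g=(s_1,s_2,s_3)\in J^3$. Every involution of $J$ lifts to a matrix with square $-1$, which has no eigenvector. If $g$ interchanged the summands, each $s_m$ would be an involution, and $g$ would lift to a matrix with square $-1$. So $g$ fixes both summands. No element of order $3$ fixes the first or second pair, because the squares of the entries of $\mu(u_m,u_m')$ are not all equal and have nonzero sum. Thus $s_1=s_2=1$, and then $s_3=1$.

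If $q=9$, the pairs contain $2$, $1$ and $0$ points defined over $\FF_3$. So $g$ fixes each pair and both summands. An element of $J=\PGL(2,3)$ that fixes both points of the second or third pair also fixes their conjugates, so it is trivial. Hence either $g=1$ or $g=(\diag(\pm1,1)\otimes\diag(-1,1)\otimes k)\sigma$. The latter maps multiply the two summands by the different scalars $\mp(1-\eps)$ and $-(1+\eps)$. So in both cases $\langle v\rangle$ is regular for $M$.

Now let $H^*=\GU(3,2)$. We may assume that its normal subgroup of order $3$ permutes $y_0,y_1,y_2$ cyclically in each factor. It makes $\bar E$ a Hermitian space over $\FF_4$. The twelve nonsingular points of this space form four orthogonal frames, which $H^*$ permutes. One frame, $\Phi_\infty$, gives our tensor decomposition, so its stabilizer lies in $M$. The others are $\Phi_0,\Phi_1,\Phi_2$, where $\Phi_l$ contains the point with nonzero vectors $y_t\otimes y_t\otimes y_{t+l}$, $t\bmod3$.

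Each frame $\Phi$ expresses $E$ as a central product of three quaternion groups, and $V$ as a tensor product. Let $B=\omega\otimes\omega\otimes\omega$, which up to scalars is the only $E$-invariant bilinear form. Put $D_\Phi(x)=\sum_yB(x,yx)^2$, where $y$ runs over the elements $i,j,k$ of one of the three quaternion groups. If $w,w'$ are pure tensors for $\Phi$, the identity for $\mu$ gives $D_\Phi(w+w')=-4B(w,w')^2$. Such sums are dense over the algebraic closure, so $D_\Phi$ does not depend on the group chosen. (It is a multiple of Cayley's hyperdeterminant.) An element fixing $\langle v\rangle$ therefore permutes the four values $D_\Phi(v)$, up to a common scalar and a field automorphism.

Multiplying entries in the table, with the middle $\mu$-column counted twice, gives the triples $\bigl(B(v,(y_t\otimes y_t\otimes y_{t+l})v)\bigr)_t$ and hence these values:
\[
\begin{array}{c|ccc|l}
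q&l=0&l=1&l=2&D_{\Phi_\infty},\ D_{\Phi_0},\ D_{\Phi_1},\ D_{\Phi_2}\\ \hline
7&(5,6,5)&(0,6,1)&(2,1,3)&3,\ \ 2,\ \ 2,\ \ 0\\
9&(0,0,1+\eps)&(1+\eps,\eps,-1)&(1-\eps,\eps-1,-1)&-1,\ -\eps,\ -\eps,\ \ 1-\eps
\end{array}
\]
For $q=7$, only $\Phi_\infty$ has a nonzero unrepeated value. For $q=9$, only $\Phi_\infty$ has an unrepeated value whose ratio to the repeated one is a square. So the stabilizer of $\langle v\rangle$ fixes $\Phi_\infty$. It therefore lies in $\bar M$ and is trivial.

\subsection{The cases $e=9$ and $e=16$}\label{large}
We have $|M(9,4)|=559872>4^9$, so only $M=M(16,3)$ remains.

The group $M(4,3)$ is the full group of similitudes of the determinant on the space $W$ of $2\times2$ matrices over $\FF_3$. Identify $V=W\otimes W$ with $\End(W)$. Then $M$ contains the adjoint map $x\mapsto x^*$, and the maps $x\mapsto gxh$ for all similitudes $g,h$. It preserves up to sign the nondegenerate quadratic form $\tr(xx^*)$, which comes from $\omega^{\otimes4}$. This form has fewer than $3^{15}+3^8<15925248=|M|$ zeros. So a vector $x$ in a regular orbit has $c=\tr(xx^*)\ne0$.

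Let $\chi$ be the common characteristic polynomial of $T=xx^*$ and $T'=x^*x$. Suppose that $\chi\ne(t-c)^4$. Then there is a polynomial $\varphi$ with $\varphi^2\equiv\pm1\pmod\chi$ such that $\varphi(T)$ is not scalar. If $\chi$ has two distinct irreducible factors, this follows from the Chinese remainder theorem. Otherwise $\FF_3[t]/(\chi)$ is a local ring whose residue field contains $\FF_9$, and we lift a square root of $-1$. The self-adjoint maps $\varphi(T)$ and $\varphi(T')$ are similitudes, and $\varphi(T)\,x\,\varphi(T')^{-1}=x$. So $x$ has a nontrivial stabilizer.

If $\chi=(t-c)^4$, then $(cT)^9=1$, so $R=(cT)^5$ is a self-adjoint square root of $cT$. Then $R^{-1}x$ is a similitude. So $x$ is in the orbit of $R$, which is fixed by the adjoint map. Hence $M$ has no regular orbit.

\subsection{The case $b>1$}\label{bigb}
For $(e,q,b)=(2,9,2)$ and $(3,4,3)$, inequality \eqref{star} holds with the true value of $\sqrt q$.

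For the other cases, let $\rho\colon\bar A\to\PGL(X)$ be the action on the second tensor factor. It factors through $H_0$, and it is irreducible. Indeed, $\End_A(V)$ is a matrix ring over a field containing $K$, and $G/A$ acts faithfully on that field. By Galois descent, the ring is spanned over its center by the field $\End_G(V)$, so it is commutative. In particular $\rho$ is trivial on $O_p(H_0)$.

For $(3,4,2)$, the image of $\rho$ would thus have order at most $3$ and fix one of the $5$ points of $X$. For $(4,3,3)$ we may assume $H\le S_3\wr S_2$, by Table~\ref{bounds}. The image would then be a $2$-group and fix one of the $13$ points. So neither case occurs.

In the four remaining cases $b=2$ and $q$ is prime, and $\bar G$ embeds in $\PGL(Y)$. Let $P\le Y$ have dimension $2$, with stabilizer $L$ in $\bar G$. The points of rank two in $P\otimes X$ correspond to the projective isomorphisms $P\to X$. The stabilizer of one consists of those $g\in L$ for which it carries $g|_P$ to $\rho(g)$. So $g$ fixes $|\bC_{\PGL(2,q)}(g|_P)|$ of these $|\PGL(2,q)|$ points if $g|_P$ and $\rho(g)$ are conjugate, and none otherwise.

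\begin{itemize}
\item $(2,3,2)$. Take $P=Y$. The image of $\rho$ is generated by an involution without fixed points. An element of prime order outside $\ker\rho$ is a transposition of $J=\PGL(2,3)$, and so has fixed points. Hence all points of rank two are regular.
\item $(2,5,2)$. Take $P=Y$. As $\bar E\le\ker\rho$, at most $6\cdot12+4\cdot6=96$ of the $120$ points are nonregular.
\item $(4,5,2)$. By Table~\ref{bounds} we may assume $\bar G\le J\wr S_2$. By Section~\ref{four}, the latter group has a regular point in $Y\otimes\FF_{25}$. It is not defined over $\FF_5$, as $Y$ has only $156$ points. So it lies in $P\otimes\FF_{25}$ for a unique $P$. Then $L$ has a regular orbit on the $20$ irrational points of that line. Thus $L$ embeds in $\PGL(2,5)\cong S_5$, and lies in $5{:}4$, in $S_3\times S_2$, or properly in $S_4$. For these three groups, the centralizer orders of the subgroups of prime order sum to $45$, $78$ and $120$. So fewer than $120$ points are nonregular.
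\item $(8,3,2)$. By Table~\ref{bounds} and Section~\ref{eight}, we may assume that $\bar G\times\langle\sigma\rangle$ has a regular point in $Y\otimes\FF_9$. It determines $P$ as before, and $L\times\langle\sigma\rangle$ has a regular orbit on $6$ points. So $L$ is faithful on $P$, and $|L|\le3$. At most $8$ of the $24$ points are nonregular.
\end{itemize}

We also need an example with parameters $(4,3,2)$. Let $D\cong D_8$ be a Sylow $2$-subgroup of $\PGL(2,3)=S_4$. Choose a surjection $\rho\colon J\wr S_2\to D$, with kernel $A_4\times A_4$, that sends the pairs (odd, even) and (even, odd) to the two noncentral double transpositions of $D$. Let $G$ consist of the $g_1\otimes g_2$ with $g_1\in M(4,3)$, $g_2\in\GL(2,3)$ and $\bar g_2=\rho(\bar g_1)$. It has order $2304$. A nontrivial normal subgroup of $\bar G$ contains $\bar E$. Its image under $\rho$ is either trivial or contains $\bZ(D)$, which is irreducible. So $G$ is irreducible and quasi-primitive, with the required parameters.

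A regular orbit of $\bar G$ would have $1152$ points, and only $160$ points have rank one. Of the $130$ subspaces $P$, there are $18$, $32$, $72$ and $8$ that contain $0$, $1$, $2$ and $4$ singular points of $Y$, respectively. Each carries $24$ points of rank two, so a regular orbit must lie over the $72$. These form a single orbit, and we take $P$ to be the diagonal matrices. Let $s$ be the matrix that interchanges the coordinates, an odd element of $J$. The maps $x\mapsto ixs$ and $x\mapsto sxi$ induce the same double transposition on the points of $P$, and $\rho$ sends them to different double transpositions. So they fix disjoint sets of $8$ points over $P$. At most $72\cdot8<1152$ points remain, and $G$ has no regular orbit.

\subsection{The type of $E$}\label{type}
Let $b=1$, $e\in\{4,8,16\}$ and $q\equiv3\pmod4$. As in \cite{HY}, we separate the two types of $E$. The group $M(2^n,q)$ has type $(-1)^n$, so it remains to consider the opposite type.

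For $(e,q)=(4,3)$ and $(8,3)$, Lemma~\ref{list} and \eqref{order} bound $|G|$ by $640$ and $15360$. These bounds exceed $|V|$, and they are attained by $2^{1+4}_-.(5{:}4)$ and by its tensor product with $\GL(2,3)$. Both groups are quasi-primitive. Indeed, a nontrivial normal subgroup of $\bar G$ either contains $\bar E$, or acts irreducibly on one tensor factor and trivially on the other.

For $(4,11)$, Table~\ref{bounds} gives a regular point. For $(4,7)$ and $(16,3)$ we use \eqref{lambda}. We may omit from $\nu$ every involution that lifts to a matrix with square $-1$, since it fixes no point.

The group $2^{1+4}_-$ is generated by five anticommuting involutions $\gamma_1,\dots,\gamma_5$, which represent the five singular vectors. An involution of $5{:}4$ permutes these vectors as, say, $(12)(34)$. It is then induced by $(\gamma_1-\gamma_2)(\gamma_3-\gamma_4)$, whose square is $-4$. The four involutions over it are conjugate under $\bar E$. So of the $36$ solutions of $x^2=1$ in $2^4.(5{:}4)$, six lift with square $1$ and thirty with square $-1$. For $(4,7)$, the proportion of nonregular points is thus at most $2(5+16)/49<1$.

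For $(16,3)$, the groups $S_3\times(7{:}6)$ and $17{:}8$ have no alternating involutions, and $\nu=2275$ and $783$ respectively. In both cases $2\nu<3^8$. Finally let $H\le(S_3\wr S_2)\times(5{:}4)$. Over $\FF_3$, among the $124$ solutions of $x^2=1$ in $J\wr S_2$, exactly $7^2+3^2+24=82$ lift with square $1$. There are at most $40+16$ subgroups of odd prime order. So the proportion of nonregular points is at most
\[
\frac{24}{3^4}+\frac{2(82\cdot6+42\cdot30+56)}{3^8}=\frac{5560}{6561}<1.
\]

\section{Table of results}

By Theorem~\ref{yang} and Section~3, a group whose parameters are not listed below has a regular orbit. For each listed case, Section~3 gives a group without a regular orbit that attains the bound \eqref{order} with $|H_0|$ as large as possible. This proves Theorem~\ref{main}. The first column refers to the numbering in \cite{HY}; recall that $q=p^a$ and $d=eab$.

\begin{tab}\label{result}
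Parameters for which a group without a regular orbit exists
\begin{center}
\small
\begin{tabular}{|l|c|l|c|r|l|}\hline
No. & $e$ & $q$ & $b$ & max $|G|$ & Note\\ \hline
1 & 16 & 3 & 1 & 15925248 & $E^+$\\
3 & 9 & 4 & 1 & 559872 & \\
9, 10 & 8 & 3, 5 & 1 & $82944(q-1)$ & $E^-$ if $q=3$\\
9 & 8 & 3 & 1 & 15360 & $E^+$\\
19--25, 28 & 4 & 3, 5, 7, 9, 11, 13, 17, 25 & 1 & $1152a(q-1)$ & $E^+$ if $q=3,7,11$\\
19 & 4 & 3 & 1 & 640 & $E^-$\\
48--53 & 3 & 4, 7, 13, 16, 19, 25 & 1 & $216a(q-1)$ & \\
62--69 & 2 & 3, 5, 7, 9, 11, 13, 17, 19 & 1 & $24a(q-1)$ & \\
71, 72, 74, 75 & 2 & 25, 27, 49, 81 & 1 & $24a(q-1)$ & \\
117 & 4 & 3 & 2 & 2304 & \\ \hline
\end{tabular}
\end{center}
\end{tab}

Two entries differ from the arXiv version of \cite[Table 4.1]{HY}. There, No.~1 is marked $E^-$. But the order $15925248$ forces $H=S_3\wr S_4$, so $E$ has type $+$. Also, the maximum for No.~9 with $E^+$ is given there as $18432$. This would require $|H|=144$, which Lemma~\ref{list} excludes. The number $18432$ is the order of $M(4,9)\le\GL(8,3)$, which belongs to No.~22.

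\end{document}
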